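\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{The largest number of conjugacy classes of a permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $k(G)$ denote the number of conjugacy classes of a finite group $G$. For every $n$ we find the maximum of $k(G)$ over all permutation groups of degree $n$, together with all groups attaining it. In particular, $k(G)\leq 5^{n/4}$. This settles the problem of the best exponential bound, which was left open by the successive estimates of Kov\'acs and Robinson, Liebeck and Pyber, Mar\'oti, and Garonzi and Mar\'oti. For transitive groups we obtain $k(G)=O(5^{n/4}/n)$, which is sharp up to the constant.
\end{abstract}

\section{Introduction}

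Let $G$ be a permutation group on a set $X$ of size $n$. The \emph{class number} $k(G)$ is the number of conjugacy classes of $G$, or equivalently, the number of its irreducible complex characters. For the symmetric group we have $k(S_n)=p(n)$, the number of partitions of $n$. Subgroups of $S_n$ may have many more classes. For instance, the direct sum of $n/4$ copies of $S_4$, or of the dihedral group $D_8\leq S_4$, has $5^{n/4}$ of them.

The question how large $k(G)$ can be in terms of $n$ goes back to Kov\'acs and Robinson \cite{KR}. They proved that $k(G)\leq 5^{n-1}$, and that $k(G)\leq 3^{(n-1)/2}$ if $G$ is solvable and $n\geq 3$. Estimates of this kind became a tool in the work on the $k(GV)$-problem (cf.\ \cite{RS,Sch}).

Liebeck and Pyber \cite{LP} lowered the general bound to $2^{n-1}$. Then Mar\'oti \cite{M05} obtained $3^{(n-1)/2}$ for all groups of degree $n\geq 3$. The best bound known to us is that of Garonzi and Mar\'oti \cite{GaM}: $k(G)\leq 5^{(n-1)/3}$ for $n\geq 4$. It leaves the optimal base of the exponent between $5^{1/4}=1.495\ldots$ and $5^{1/3}=1.709\ldots$

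In this paper we close the gap and find the exact maximum in every degree. Let $M(n)$ be the largest value of $p(n_1)\cdots p(n_s)$ over all partitions $n=n_1+\dots+n_s$. Thus $M(n)$ is the largest class number of a Young subgroup $S_{n_1}\times\dots\times S_{n_s}$. Bessenrodt and Ono \cite{BO} have computed this function. We have $M(n)=n$ for $n\leq 3$, $M(7)=15$, and in all other cases
$$
M(n)=\left\{
\begin{array}{ll}
5^{n/4}, & \textrm{if } n\equiv 0 \pmod 4,\\
7\cdot 5^{(n-5)/4}, & \textrm{if } n\equiv 1 \pmod 4,\\
11\cdot 5^{(n-6)/4}, & \textrm{if } n\equiv 2 \pmod 4,\\
77\cdot 5^{(n-11)/4}, & \textrm{if } n\equiv 3 \pmod 4.
\end{array}\right.
$$
Our main result says that no subgroup of $S_n$ does better.

\begin{Theorem}\label{main}
Every permutation group $G$ of degree $n$ satisfies $k(G)\leq M(n)$. In particular, $k(G)\leq 5^{n/4}$.
\end{Theorem}

The groups with $k(G)=M(n)$ are described in Section~\ref{s:re}. For $n\geq 8$ all of them are intransitive. Still, as Pyber has observed (see \cite{GaM}), transitivity does not reduce the base of the exponent: the wreath product $D_8\wr C_{n/4}$ has at least $4\cdot 5^{n/4}/n$ classes. We show that this example has the largest possible order of magnitude.

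\begin{Theorem}\label{main2}
There is an absolute constant $C$ such that every transitive permutation group $G$ of degree $n$ satisfies $k(G)\leq C\cdot 5^{n/4}/n$.
\end{Theorem}

Our terminology follows the paper \cite{GK} of Grech and Kisielewicz on distinguishing numbers of actions of $S_n$. They treat an intransitive group as a subdirect sum of its constituents. In the critical cases they pass to a normal subgroup whose orbits are interchanged by the remaining elements, and use the fact that a labeling rarely survives such an interchange. Our argument is similar, with conjugacy classes in place of labelings. The kernel $K$ of an action on blocks is a subdirect sum, and we prove that an element shifting blocks of size $b$ cyclically preserves at most $2^{b-1}$ classes of $K$, however the constituents are linked (Theorem~\ref{cyc}). This lets us avoid the loss in the inequality $k(G)\leq k(K)k(G/K)$ of Gallagher \cite{Ga}, which is the basic inductive tool in the papers mentioned above.

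The plan is as follows. Section~\ref{s:ss} recalls subdirect sums and some standard facts on classes in a coset. Section~\ref{s:cy} contains the bound for cyclic shifts. In Section~\ref{s:pr} we prove Theorem~\ref{main}, postponing an estimate for primitive groups of degree at most $36$. These groups are treated in Section~\ref{s:re}, where we also describe the extremal groups and prove Theorem~\ref{main2}.

The results on primitive groups that we quote depend on the classification of finite simple groups. For small degrees we use published tables, and no computer calculation of our own. For general background on permutation groups we refer to \cite{DM}.

\section{Subdirect sums and classes in a coset}\label{s:ss}

All groups are finite, and permutations are written on the right. Suppose that $K\leq \Sym(X)$ and that $X$ is a disjoint union of $K$-invariant sets $X_1$ and $X_2$. Let $K_i$ be the constituent of $K$ on $X_i$, and let $N_i\leq K_i$ be induced by the elements acting trivially on the other set. The structure theorem for intransitive groups (\cite[Theorem~4.1]{Kis}, \cite[Section~2]{GK}), a form of Goursat's lemma, presents $K$ as the \emph{subdirect sum}
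$$K=K_1[N_1]\oplus_\phi K_2[N_2].$$
This is the group of pairs $(g_1,g_2)$ with $\phi(N_1g_1)=N_2g_2$, for some isomorphism $\phi:K_1/N_1\to K_2/N_2$. In particular, $N_1$ is normal in $K$ and $K/N_1\cong K_2$. If $N_1=K_1$, the sum is \emph{direct}. If $N_1$ and $N_2$ are trivial, it is \emph{parallel}.

For nonabelian simple groups only these two extremes occur, which gives Scott's lemma \cite{Sco}. It states that if a subgroup of a direct product of nonabelian simple groups projects onto each factor, then it is a direct product of diagonal subgroups on disjoint sets of coordinates.

Now let $K$ be a normal subgroup of a group $L$ and let $y\in L$. By $k(K,y)$ we denote the number of orbits of $K$ acting on the coset $Ky$ by conjugation. We call them the \emph{$K$-classes} in $Ky$. The same notation is used for a section $S=N/N'$ with $N,N'\unlhd L$, where $y$ is read modulo $N'$. The lemmas of this section are standard, and follow the counting arguments of \cite{Ga}.

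\begin{Lemma}\label{f:c}
The number $k(K,y)$ is the average of $|C_K(z)|$ over $z\in Ky$. It is also the number of conjugacy classes of $K$ preserved by $y$. In particular, $k(K,y)\leq k(K)$, and $k(K,y)=|C_K(y)|$ if $K$ is abelian.
\end{Lemma}

\begin{proof}
The $K$-class of $z$ has size $|K|/|C_K(z)|$, which gives the first claim. Hence $|K|\,k(K,y)$ is the number of commuting pairs $(x,z)\in K\times Ky$. An element $x\in K$ lies in $|C_K(x)|$ such pairs if its class is preserved by $y$, and in none otherwise. So each preserved class accounts for $|K|$ pairs.
\end{proof}

\begin{Lemma}\label{f:s}
If $K=N_0\geq N_1\geq\dots\geq N_s=1$ are normal subgroups of $L$, then
$$k(K,y)\leq \prod_{i=1}^s\ \max_{z\in Ky}\, k(N_{i-1}/N_i,z).$$
\end{Lemma}

\begin{proof}
Every $K$-class in $Ky$ lies over a $K/N_1$-class. Those lying over the class of $N_1z$ meet $N_1z$ in disjoint nonempty unions of $N_1$-classes, so there are at most $k(N_1,z)$ of them. The claim follows by induction on $s$.
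\end{proof}

For $y=1$ this contains Gallagher's inequality $k(K)\leq k(N)k(K/N)$. For subdirect sums it takes the following form.

\begin{Lemma}\label{f:o}
Let $y\in\Sym(X)$ normalize $K\leq\Sym(X)$, and let $X$ be a disjoint union of sets $Y_1,\dots,Y_s$ invariant under $K$ and $y$. Then
$$k(K,y)\leq k(K_1,y_1)\cdots k(K_s,y_s),$$
where $K_i$ is a subgroup of the constituent of $K$ on $Y_i$, and $y_i$ is the restriction to $Y_i$ of an element of $Ky$ and normalizes $K_i$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{f:s} with $N_i$ the pointwise stabilizer of $Y_1\cup\dots\cup Y_i$ in $K$. The factor $N_{i-1}/N_i$ is the constituent of $N_{i-1}$ on $Y_i$.
\end{proof}

If $K\unlhd G$ and $h=Ky\in G/K$, we write $k(K,h)$ for $k(K,y)$. A sum over $[h]\neq 1$ runs over representatives of the nontrivial conjugacy classes.

\begin{Lemma}\label{f:g}
Let $K\unlhd G$ and $H=G/K$. Then
$$k(G)\leq \frac1{|H|}\sum_{h\in H}k(K,h)+\sum_{[h]\neq 1}k(K,h).$$
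\end{Lemma}

\begin{proof}
By Lemma~\ref{f:c}, the first term is the number of orbits of $H$ on the classes of $K$, that is, the number of classes of $G$ contained in $K$. At most $k(K,h)$ classes of $G$ lie over the class of $h$.
\end{proof}

\section{Cyclic shifts of constituents}\label{s:cy}

Let $y\in\Sym(X)$ normalize $K\leq\Sym(X)$. We call $(K,y)$ a \emph{cyclic pair of width $b$} if $X$ is a disjoint union of $K$-invariant sets $X_1,\dots,X_j$ of size $b$ with $X_iy=X_{i+1}$ (indices modulo $j$). We allow $j=1$. The group $K$ itself may have about $5^{bj/4}$ classes, but the number of those preserved by $y$ is bounded independently of $j$.

We need the following result of Mar\'oti \cite[Corollary~1.4]{M02}. There are exactly $24$ primitive groups $P$ of degree $b$ such that $P\not\geq A_b$ and $|P|>2^{b-1}$. Three are solvable: $AGL(1,5)$, $A\Gamma L(1,8)$ and $AGL(2,3)$. Three more are affine: $AGL(3,2)$, $2^4{:}A_7$ and $AGL(4,2)$. The others are almost simple of degree $b\geq 6$, with socle $PSL(2,q)$ for $q\in\{5,7,8,9\}$, $PSL(3,3)$, $A_8$, $M_{11}$, $M_{12}$, $M_{23}$ or $M_{24}$.

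\begin{Theorem}\label{cyc}
If $(K,y)$ is a cyclic pair of width $b$, then $k(K,y)\leq 2^{b-1}$.
\end{Theorem}

\begin{proof}
We use induction on $b$, the case $b=1$ being trivial. Put $L=\langle K,y\rangle$, and let $P$ be the group induced on $X_1$ by the stabilizer of $X_1$ in $L$.
\smallskip

\emph{Step 1. Reduction to primitive $P$.} If $P$ is intransitive, split $X_1$ into $P$-invariant sets of sizes $b',b''\geq 1$. Their images under $L$ split $X$ into two $L$-invariant sets. Lemma~\ref{f:o} gives cyclic pairs of widths $b'$ and $b''$, so $k(K,y)\leq 2^{b'-1}2^{b''-1}$.

Suppose that $P$ is transitive and has a block of size $c$ with $1<c<b$. The images of this block under $L$ partition $X$. Let $N$ be the kernel of $K$ on this partition. The action on the blocks makes $(K/N,y)$ a cyclic pair of width $b/c$. An element $z\in Ky$ has at most $b/c$ cycles on the blocks, since each cycle passes through $X_1$. So Lemma~\ref{f:o} and induction give $k(N,z)\leq 2^{(c-1)b/c}$. By Lemma~\ref{f:s},
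$$k(K,y)\leq 2^{b/c-1}\,2^{(c-1)b/c}=2^{b-1}.$$
From now on $P$ is primitive.
\smallskip

\emph{Step 2. Chief factors.} For $Q\unlhd P$ let $Q_i\leq\Sym(X_i)$ be the conjugate of $Q$ by an element of $L$ taking $X_1$ to $X_i$. It does not depend on the element chosen. Let $K(Q)$ consist of the elements of $K$ whose restriction to $X_i$ lies in $Q_i$ for every $i$. Then $K(Q)\unlhd L$, $K(P)=K$ and $K(1)=1$.

Let $Q'\leq Q$ be normal in $P$. The section $S=K(Q)/K(Q')$ embeds in the product of the groups $Q_i/Q_i'$, and every $z\in Ky$ permutes these coordinates cyclically. Hence a nontrivial element of $C_S(z)$ is nontrivial in every coordinate. In particular, $C_S(z)$ embeds in $Q/Q'$. By Lemma~\ref{f:c},
\begin{equation}\label{e:sec}
|C_S(z)|\leq |Q:Q'|\quad\textrm{and}\quad k(S,z)\leq |Q:Q'|\qquad\textrm{for all } z\in Ky.
\end{equation}

Suppose that $Q/Q'$ is a chief factor $T^e$ of $P$, with $T$ nonabelian simple. The projection of $S$ to $Q/Q'$ is normalized by $P$. So either $S=1$, or $S$ projects onto each of the $ej$ simple coordinates. In the latter case $S$ is a direct product of diagonal copies of $T$, by Scott's lemma. The element $z$ has at most $e$ cycles on the simple coordinates, and hence at most $e$ cycles on these copies. A class of $S$ preserved by $z$ is determined by its component in one copy from each cycle. Thus $k(S,z)\leq k(T)^e=k(Q/Q')$.

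By \eqref{e:sec}, the bound $k(S,z)\leq k(Q/Q')$ also holds for abelian chief factors. So Lemma~\ref{f:s} gives $k(K,y)\leq a(P)$, where $a(P)$ is the product of the class numbers of the chief factors of $P$. As $a(P)\leq|P|$, we are done if $|P|\leq 2^{b-1}$.

If $P\geq A_b$ and $b\geq 5$, then $a(P)\leq 2k(A_b)\leq 2p(b)\leq 2^{b-1}$. For the almost simple groups on Mar\'oti's list, with socle $T$, we have $a(P)\leq k(T)|\mathrm{Out}(T)|\leq 30<2^{b-1}$ by \cite{Atlas}. For the three nonsolvable affine groups $a(P)$ equals $8\cdot 6$, $16\cdot 9$ and $16\cdot 14$, which is again less than $2^{b-1}$. We are left with
$$S_3,\quad A_4,\quad S_4,\quad AGL(1,5),\quad A\Gamma L(1,8),\quad AGL(2,3).$$

\emph{Step 3. The six solvable groups.} Each of them has a regular abelian normal subgroup $W$ and a normal Frobenius subgroup $F$ with kernel $W$ and with $|F:W|=r$ prime. In the order of the list we take $r=2,3,3,2,7,2$. Put $V=K(W)$, $D=K(F)$ and $E=D/V$. Both $V$ and $E$ are abelian.

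Fix $z\in Ky$. For $z'\in Dz$, the $V$-classes in $Vz'$ correspond to the elements of $V/[V,z']$. This group has order $|C_V(z')|\leq|W|$ by \eqref{e:sec}. If $C_E(z)=1$, then $k(E,z)=1$, and so $k(D,z)\leq |W|$.

Otherwise $k(E,z)=|C_E(z)|=r$. Choose $g\in D$ whose image generates $C_E(z)$. This image is nontrivial in every coordinate, so $C_V(g)=1$. Hence the map $v\mapsto v^{-1}v^g$ is a bijection of $V$, and therefore also of $V/[V,z']$. Conjugation by $g$ preserves $Vz'$ and acts on its $V$-classes as an affine map $v\mapsto v^gv_0$ of $V/[V,z']$. This map has exactly one fixed point. Its other orbits have length $r$, since $g^r\in V$. Consequently,
\begin{equation}\label{e:fr}
\textrm{at most } 1+(|W|-1)/r \textrm{ of the $D$-classes lie over each $E$-class in } Ez.
\end{equation}

In both cases $k(D,z)\leq |W|+r-1$. By \eqref{e:sec} and Lemma~\ref{f:s},
$$k(K,y)\leq |P:F|\,(|W|+r-1).$$
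For the six groups this gives $4$, $6$, $12$, $12$, $42$ and $240$, while $2^{b-1}$ equals $4$, $8$, $8$, $16$, $128$ and $256$. Only $P=S_4$ needs more care.

In this case $U=K/D$ is an elementary abelian $2$-group with $k(U,y)=|C_U(y)|\leq 2$. If $C_U(y)=1$, then $k(K,y)\leq 6$. Otherwise choose $u\in K$ whose image generates $C_U(y)$. Then $u$ is odd on every $X_i$, so it inverts $E$. It also preserves each coset $Dz$ with $z\in Ky$. It is enough to show that at most four $K$-classes meet $Dz$.

If $C_E(z)=1$, this holds because $k(D,z)\leq 4$. If not, $u$ acts on the three $E$-classes in $Ez$ as an affine map of $E/[E,z]$ with linear part $-1$, and so it has two orbits on them. By \eqref{e:fr}, at most two $D$-classes lie over each $E$-class. So again at most four $K$-classes meet $Dz$, and $k(K,y)\leq 8$.
\end{proof}

For $j=1$ and $y=1$ the theorem is the bound of Liebeck and Pyber. Splitting $X$ according to the cycles of $y$ and applying Lemma~\ref{f:o},  we obtain the form used below.

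\begin{Lemma}\label{f:b}
Let $y\in\Sym(X)$ normalize $K\leq \Sym(X)$. Suppose that $X$ is partitioned into $K$-invariant sets of size $b$, which $y$ permutes with $f$ fixed points and $c$ longer cycles. If every subgroup of $S_b$ has at most $\beta$ classes, then
$$k(K,y)\leq \beta^f\,2^{(b-1)c}.$$
\end{Lemma}

\section{Proof of the main result}\label{s:pr}

Put $\gamma=5^{1/4}$. The formula for $M(n)$ gives $M(n)\leq\gamma^n$ for all $n$, and
\begin{equation}\label{e:M}
M(n)>0.983\,\gamma^n \ \textrm{ for even } n\geq 4,\qquad M(n)>0.921\,\gamma^n\ \textrm{ for odd } n\geq 9.
\end{equation}
We use the following known results. In (F2) and (F3), $H$ is a primitive group of degree $l$.

\begin{enumerate}
\item[(F1)] A permutation group of degree $n\geq 4$ has at most $5^{(n-1)/3}$ classes \cite{GaM}.
\item[(F2)] $k(H)\leq p(l)$ \cite{M05}.
\item[(F3)] Suppose that $H$ is not an alternating or symmetric group acting on points or on subsets, and does not lie in a wreath product $S_d\wr S_r$ in the product action with $d\geq 5$, $r\geq 2$. Then every nontrivial element of $H$ moves at least $l/3$ points \cite{LS}. It moves at least $l/2$ points unless $H$ is almost simple and its socle is a symplectic or orthogonal group over the field with two elements \cite{GuM}.
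\item[(F4)] The ratio $p(l+1)/p(l)$ is decreasing for $l\geq 26$ \cite{DP}.
\end{enumerate}

For $h\in S_l$ let $\ind(h)$ be $l$ minus the number of cycles of $h$, fixed points included. It is at least half the number of points moved by $h$. Note that $t^{-\ind(h)}$ is the probability that $h$ preserves a random labeling of the points with $t$ labels. For $H\leq S_l$ we define
$$Z_t(H)=\frac1{|H|}\sum_{h\in H}t^{-\ind(h)}+\sum_{[h]\neq 1}t^{-\ind(h)},\qquad Z(H)=\max\{0.9^l Z_2(H),\,Z_3(H)\}.$$
If $\iota$ is the least value of $\ind(h)$ for $1\neq h\in H$, then
\begin{equation}\label{e:Z}
Z_t(H)\leq 1/|H|+k(H)\,t^{-\iota}.
\end{equation}
So for transitive $H$ we have $Z(H)\leq 1/l+\omega(H)$, where
$$\omega(H)=k(H)\max\{0.9^l\,2^{-\iota},\,3^{-\iota}\}.$$

\begin{Lemma}\label{prim}
Let $H$ be a primitive group of degree $l\geq 3$.
\begin{enumerate}
\item $Z(H)<0.92$ if $l$ is odd, and $Z(H)<0.98$ if $l$ is even.
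\item If $H\not\geq A_l$, then $\omega(H)=O(e^{-\delta\sqrt l})$ for an absolute constant $\delta>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Case 1: $H=S_l$.} The first term of $Z_t(H)$ is $t^{-l}$ times the number of orbits on $t$-labelings, that is, $\binom{l+t-1}{l}t^{-l}$. The number of classes of index $i$ is the number of partitions of $l$ into $l-i$ parts, which is at most $p(i)$. So the second term is less than $\prod_{i\geq 1}(1-t^{-i})^{-1}-1$. This is less than $2.463$ for $t=2$, and less than $0.786$ for $t=3$.

Hence $Z_3(S_l)<21/243+0.786<0.88$ for $l\geq 5$. Directly, $Z_3(S_3)=22/27$ and $Z_3(S_4)=7/9$. For $l\geq 10$ we get $0.9^lZ_2(S_l)<0.9^{10}\cdot 2.48<0.87$. For $l=3,\dots,9$ the numbers $2^lZ_2(S_l)$ are
$$10,\quad 23,\quad 48,\quad 109,\quad 230,\quad 499,\quad 1044.$$
So $0.9^lZ_2(S_l)$ is less than $0.912$, $0.944$, $0.886$, $0.906$, $0.860$, $0.840$ and $0.791$, respectively.
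\smallskip

\emph{Case 2: $H=A_l$.} We have $Z_2(A_3)=1$ and $Z_3(A_3)=17/27$. Let $l\geq 4$ and $t\leq 3$. Every $t$-labeling is preserved by a transposition, so $A_l$ and $S_l$ have the same orbits on labelings.

A class of $S_l$ splits in $A_l$ only if its cycle lengths are odd and distinct. Replacing the largest length $a$ by $a-1$ and $1$ maps such classes injectively to classes of odd permutations of smaller index. Thus $Z_t(A_l)\leq Z_t(S_l)$, and also $k(A_l)\leq p(l)$.
\smallskip

\emph{Case 3: $H\leq S_d\wr S_r$ in the product action, $d\geq 5$, $r\geq 2$.} Put $\Delta=d^{r-1}$. Then $\Delta\geq\sqrt l$, $l\geq 5\Delta$ and $rd\leq 2\Delta$. A nontrivial element of the base group moves at least $2\Delta$ points, and an element outside it fixes at most $\Delta$ points. So $\iota\geq\Delta$. Since $H$ acts faithfully on $rd$ points, (F1) gives $k(H)\leq 5^{(2\Delta-1)/3}$. Both $5^{2/3}/3$ and $5^{2/3}\cdot 0.9^5/2$ are less than $0.98$. Therefore $\omega(H)\leq 0.59\cdot 0.98^{\Delta}$, and both claims follow.
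\smallskip

\emph{Case 4: $H=A_m$ or $S_m$ acting on $s$-subsets, $2\leq s<m/2$.} If $h$ maps a point $a$ to $a'\neq a$, then it moves every subset containing exactly one of $a,a'$. So
$$\iota\geq\binom{m-2}{s-1}\geq\max\{m-2,\,l/m\}\geq\sqrt l-2.$$
Moreover, $k(H)\leq p(m)\leq 2^{m-2}\leq 2^\iota$. Hence $\omega(H)\leq\max\{0.9^l,(2/3)^\iota\}$. As $l\geq 10$ and $\iota\geq 3$, both claims follow.
\smallskip

\emph{Case 5: all other groups with $l\geq 37$.} Now (F3) applies. Since $0.9^4<2/3$, we have $\omega(H)\leq k(H)3^{-l/6}$ in general, and $\omega(H)\leq k(H)3^{-l/4}$ if $\iota\geq l/4$. We use (F2), (F4) and the values
$$p(37)=21637,\quad p(38)=26015,\quad p(40)=37338,\quad p(41)=44583,$$
and $p(120)=1844349560$. They show that $p(l)3^{-l/4}<0.84$ for $l\geq 37$. They also show that $p(l)3^{-l/6}$ is less than $0.53$ for $l\geq 120$, and decreases geometrically there. This proves (2). It also proves (1), except when $l<120$ and the socle $T$ of $H$ is symplectic or orthogonal over the field with two elements.

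In that case $T$ has a proper subgroup of index less than $120$. So it is one of $A_5$, $A_6$, $A_8$, $PSU(4,2)$, $Sp(6,2)$, $\Omega^-(8,2)$. Then $k(H)\leq k(T)|\mathrm{Out}(T)|<100$ by \cite{Atlas}, and $\omega(H)<100\cdot 3^{-6}<0.14$.

The remaining groups have degree $l\leq 36$ and do not affect (2). We check (1) for them at the beginning of Section~\ref{s:re}.
\end{proof}

\textit{Proof of Theorem~\ref{main}}. We use induction on $n$, the case $n=1$ being trivial.
\smallskip

\emph{Step 1}. Let $G$ be intransitive, with an orbit $X_1$ of size $n_1$. Write $G=G_1[N_1]\oplus_\phi G_2[N_2]$, where $G_1$ is the constituent on $X_1$. Then
\begin{equation}\label{e:int}
k(G)\leq k(N_1)\,k(G_2)\leq M(n_1)M(n-n_1)\leq M(n).
\end{equation}
If $G$ is primitive, then $k(G)\leq p(n)\leq M(n)$ by (F2).

So let $G$ be transitive and imprimitive. We prove that
\begin{equation}\label{e:str}
k(G)<M(n),\quad\textrm{unless } n=4 \textrm{ and } G=D_8.
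\end{equation}
This is enough, as $k(D_8)=5=M(4)$. Choose a system of $l$ maximal blocks, of size $b=n/l\geq 2$. Let $K$ be the kernel of the action on the blocks. Then $H=G/K$ is primitive of degree $l$. By induction, Lemma~\ref{f:b} applies with $\beta=M(b)$.
\smallskip

\emph{Step 2}. Let $l=2$. Lemmas~\ref{f:g} and~\ref{f:b} give
$$k(G)\leq \tfrac12\left(M(b)^2+3\cdot 2^{b-1}\right).$$
If $b=2$, then $G\leq D_8$, and a proper subgroup of $D_8$ has at most four classes. If $b=3$, then $k(G)\leq 21/2<M(6)$. If $b\geq 4$, then $2^{b-1}\leq\frac{8}{25}\gamma^{2b}$, so $k(G)\leq 0.98\,\gamma^n<M(n)$ by \eqref{e:M}.
\smallskip

\emph{Step 3}. Let $l\geq 3$. In the bound of Lemma~\ref{f:b}, a fixed block of $h\in H$ contributes the factor $M(b)$, and a cycle of length $j\geq 2$ contributes $2^{b-1}$.

If $b\in\{2,3\}$, then $M(b)=b\leq 0.9\,\gamma^b$ and $2^{b-1}\leq b^j2^{1-j}$. If $b\geq 4$, then $M(b)\leq\gamma^b$, and $2^{b-1}\leq\gamma^{bj}3^{1-j}$ because $8/25<1/3$ and $\gamma^b>3$. Multiplying over the cycles of $h$ we obtain
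\begin{equation}\label{e:w}
k(K,h)\leq\left\{
\begin{array}{ll}
\gamma^n\,0.9^l\,2^{-\ind(h)}, & \textrm{if } b\leq 3,\\
\gamma^n\,3^{-\ind(h)}, & \textrm{if } b\geq 4.
\end{array}\right.
\end{equation}
By Lemma~\ref{f:g}, $k(G)\leq\gamma^nZ(H)$. If $n$ is odd, then $l$ is odd and $n\geq 9$. So for either parity of $n$, Lemma~\ref{prim} and \eqref{e:M} yield $k(G)<M(n)$.
\hfill$\Box$

\section{Small degrees and the structure of groups with many classes}\label{s:re}

We first complete the proof of Lemma~\ref{prim}. Let $H$ be a primitive group of degree $l\leq 36$ not covered by Cases 1--4. Then $l\geq 5$, and $H$ is affine or almost simple. The list of these groups may be found in \cite[Appendix~B]{DM} and \cite{RD}, and the class numbers of the almost simple ones in \cite{Atlas}.

Table~1 gives a lower bound for $|H|$, an upper bound for $k(H)$, a lower bound for $\iota$, and the bound for $Z(H)$ that follows from \eqref{e:Z}. It covers all groups except $AGL(3,2)$ and the affine groups of degree $16$.

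\begin{table}[ht!]
\begin{center}
\caption{The remaining primitive groups of degree $l\leq 36$.}
\small
\begin{tabular}{|l|l|c|c|c|c|}
\hline
$l$ & $H$ & $|H|\geq$ & $k(H)\leq$ & $\iota\geq$ & $Z(H)<$\\ \hline
$5$ & $H\leq AGL(1,5)$ & $5$ & $5$ & $2$ & $0.86$\\
$6$ & $PSL(2,5)$, $PGL(2,5)$ & $60$ & $7$ & $2$ & $0.94$\\
$7$ & $PSL(3,2)$ & $168$ & $6$ & $2$ & $0.73$\\
$7$ & $H\leq AGL(1,7)$ & $7$ & $7$ & $3$ & $0.61$\\
$8$ & $H\leq A\Gamma L(1,8)$ or $H\leq PGL(2,7)$ & $8$ & $9$ & $3$ & $0.61$\\
$9$--$15$, $17$, $18$ & all & $l$ & $l+3$ & $3$ & $0.84$\\
$19$--$24$ & all & $19$ & $60$ & $4$ & $0.80$\\
$25$, $27$ & affine & $25$ & $3010$ & $9$ & $0.43$\\
$25$--$36$ & all others & $25$ & $165$ & $5$ & $0.72$\\ \hline
\end{tabular}
\end{center}
\end{table}

The bounds for $\iota$ are obtained as follows. The group $H$ contains no transposition and no $3$-cycle, and for $l\geq 9$ it contains no product of two disjoint transpositions \cite[Section~3.3]{DM}. For $l\geq 19$ we have $\iota\geq l/6$ by (F3). A nontrivial element of $AGL(1,7)$, $A\Gamma L(1,8)$ or $PGL(2,7)$ moves at least six points. In the affine groups of degree $25$ and $27$ it moves at least $18$ points.

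We turn to the class numbers. An affine group of prime degree $l$ and order $le$ has $e+(l-1)/e\leq l$ classes. The primitive affine groups of degree $9$ have at most $11$ classes. The three of degree $32$ have $32$, $16$ and $52$ classes. For the affine groups of degree $25$ and $27$ we use (F2) and $p(27)=3010$.

For the almost simple groups of degree $9,\dots,15,17,18$, the largest class numbers are
$$11,\quad 13,\quad 10,\quad 15,\quad 12,\quad 15,\quad 14,\quad 17,\quad 19.$$
They are attained by $P\Gamma L(2,8)$, $P\Gamma L(2,9)$, $M_{11}$, $M_{12}$, $PSL(3,3)$, $PGL(2,13)$, $PSL(4,2)$, $PSL(2,16)$ and $PGL(2,17)$, respectively.

For $l\geq 19$ the bound $k(H)\leq k(T)|H:T|$ is enough, where $T$ is the socle. If $l\leq 24$, then $T$ is one of $A_7$, $PSL(2,q)$ with $q\in\{7,19,23\}$, $PSL(3,4)$, $M_{22}$, $M_{23}$, $M_{24}$. The largest value is $10\cdot 6$, for $PSL(3,4)$. If $25\leq l\leq 36$, then $T$ is one of $A_m$ with $6\leq m\leq 9$, $PSL(2,q)$ with $q\in\{7,8,25,27,29,31,32\}$, $PSL(3,5)$, $PSL(5,2)$, $PSU(3,3)$, $PSU(4,2)$, $Sp(6,2)$. The largest value is $33\cdot 5$, for $PSL(2,32)$.

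For the two omitted cases we refine \eqref{e:Z}. Let $H_0$ be a point stabilizer. At most $k(H_0)$ classes of $H$ consist of elements with a fixed point, and all other elements have index at least $l/2$. So
$$Z_t(H)\leq 1/|H|+k(H_0)\,t^{-\iota}+k(H)\,t^{-l/2}.$$
For $AGL(3,2)$ we have $|H|=1344$, $k(H_0)=6$, $k(H)=11$ and $\iota=2$, which gives $Z(H)<0.95$. For an affine group of degree $16$ we have $\iota\geq 4$ and $k(H)\leq p(16)=231$. Also $H_0\leq GL(4,2)\cong A_8$, so $k(H_0)\leq 42$ by (F1). This gives $Z(H)<0.67$. Both degrees are even, so Lemma~\ref{prim}, and with it Theorem~\ref{main}, is proved.
\medskip

Now we describe the cases of equality. Call a partition of $n$ \emph{optimal} if it attains the maximum in the definition of $M(n)$. For $n\leq 3$ the only optimal partition is $(n)$, and for $n=7$ there are two, $(7)$ and $(4,3)$. For other $n$ it is unique \cite{BO}: it is the one among
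$$(4,\dots,4),\quad (5,4,\dots,4),\quad (6,4,\dots,4),\quad (6,5,4,\dots,4)$$
whose sum is $n$. The detailed version of Theorem~\ref{main} is the following.

\begin{Theorem}\label{exc}
A permutation group $G$ of degree $n$ has $k(G)=M(n)$ if and only if
\begin{enumerate}
\item the sizes of the orbits of $G$ form an optimal partition of $n$,
\item $G$ is the direct sum of its transitive constituents, and
\item each constituent is a full symmetric group, or $D_8$ on four points, or $A_3$ on three points.
\end{enumerate}
\end{Theorem}

\begin{proof}
The conditions are sufficient, since $k(D_8)=p(4)$ and $k(A_3)=p(3)$. For the converse we use induction on $n$. If $G$ is transitive and imprimitive, then $G=D_8$ by \eqref{e:str}. If $G$ is primitive, then (F2) shows that $(n)$ is optimal, so $n\leq 7$. The groups $A_4,\dots,A_7$ have $4$, $5$, $7$ and $9$ classes. Together with Table~1, this leaves only $S_n$ and $A_3$.

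Let $G$ be intransitive. Then equality holds throughout \eqref{e:int}, so by induction $N_1$ and $G_2$ satisfy (1)--(3). By Lemma~\ref{f:g}, the equality $k(G)=k(N_1)k(G_2)$ forces $G$ to preserve every class of $N_1$.

Suppose that $n_1\geq 2$, and let $Y\subseteq X_1$ be an orbit of $N_1$. By (1) and (2), $N_1$ has a nontrivial element moving only points of $Y$. All its conjugates in $G$ have the same property, so $G$ preserves $Y$, and $Y=X_1$. Thus $N_1$ is $S_{n_1}$, $D_8$ or $A_3$. The first two are self-normalizing in $S_{n_1}$, and $S_3$ does not preserve the classes of $A_3$. So $G_1=N_1$, which is also true if $n_1=1$.

Hence $G=G_1\oplus G_2$ satisfies (2) and (3). Then $k(G)$ is the product of the values of $p$ on the orbit sizes, and (1) follows.
\end{proof}

\textit{Proof of Theorem~\ref{main2}}. Let $\tau(n)$ be the maximum of $n\,k(G)/\gamma^n$ over the transitive groups $G$ of degree $n$. It is enough to show that for $n\geq 2$
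\begin{equation}\label{e:tau}
\tau(n)\leq\max_{d\leq n/2}\tau(d)+O(1/n),
\end{equation}
because the error terms add up to a bounded quantity when the degree is repeatedly halved. For primitive groups the required bound follows from (F2) and the classical estimate $p(n)\leq e^{3\sqrt n}$.

Let $G$ be imprimitive, with $K,H,l,b$ as in Section~\ref{s:pr}. All orbits of $K$ have the same size $d\leq n/2$. The group $H$ permutes them transitively, so $|H|\geq n/d$. The constituent of $K$ on one orbit is transitive, and the kernel of this constituent is faithful on the other $n-d$ points. So Theorem~\ref{main} and Gallagher's inequality give $k(K)\leq\gamma^n\tau(d)/d$. By Lemma~\ref{f:g},
$$k(G)\leq \gamma^n\tau(d)/n+R,\qquad\textrm{where}\quad R=k(H)\max_{h\neq 1}k(K,h).$$

If $b\geq l$, then Lemma~\ref{f:b} gives $k(K,h)\leq 0.9^b\gamma^n$ for $h\neq 1$. Since $b\geq\sqrt n$ and $k(H)\leq e^{3\sqrt l}\leq e^{3n^{1/4}}$, we get $R=O(\gamma^n/n^2)$. If $b<l$ and $H\not\geq A_l$, then $l>\sqrt n$. So \eqref{e:w} and Lemma~\ref{prim}(2) give $R\leq\gamma^n\omega(H)=O(\gamma^n/n^2)$.

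Finally, let $b<l$ and $H\geq A_l$. By \cite{Ga}, the number of irreducible characters of $G$ lying over an irreducible character $\theta$ of $K$ is at most the class number of the stabilizer of $\theta$ in $H$. This is at most $\gamma^l$ by Theorem~\ref{main}. By Brauer's permutation lemma, $H$ has equally many orbits on the irreducible characters and on the classes of $K$. By \eqref{e:w}, this number is at most $\gamma^n$ times the average of $2^{-\ind(h)}$ over $H$, which is $(l+1)2^{-l}$. Hence
$$k(G)\leq\gamma^n(l+1)(\gamma/2)^l=O(\gamma^n/n^2).$$
This proves \eqref{e:tau} in all cases.
\hfill$\Box$\bigskip

We have not determined the best constant in Theorem~\ref{main2}. The groups $D_8\wr C_{n/4}$ show that $\limsup\tau(n)\geq 4$, and we do not know whether equality holds.

\end{document}
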